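\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}

\begin{document}
\title{Cycle covers of 2-connected graphs and $K_{2,t}$ minors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that $K_{2,2k+1}$ is the only minor-minimal 2-connected graph whose vertices cannot be covered by $k$ cycles. The main step is to find, in any 2-connected graph, a cycle that meets all bonds of more than two thirds of the maximum size. This strengthens a theorem of McGuinness. We also deduce that a 2-connected graph on $n$ vertices with no $K_{2,t}$ minor has a cycle of length at least $2(n-2)/(t-1)+2$. This is best possible, and replaces the bound $n/t^{t-1}$ of Chen, Sheppardson, Yu, and Zang.
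\end{abstract}

\section{Introduction}

A collection of cycles \emph{covers} a set of vertices or edges if each element of the set lies on at least one of the cycles. The cycles need not be disjoint, or even distinct. All graphs in this paper are finite and simple.

A graph is hamiltonian when one cycle covers its vertices, so the number of cycles needed measures how far a 2-connected graph is from being hamiltonian. In 1972, Chv\'atal and Erd\H{o}s~\cite{CE} proved that a graph with connectivity $\kappa\ge2$ and independence number $\alpha\le\kappa$ is hamiltonian. In 1994, Kouider~\cite{Kouider} extended this to all values of $\alpha$ by showing that $\lceil\alpha/\kappa\rceil$ cycles suffice to cover the vertices.

Another classical sufficient condition is phrased in terms of minors. A 2-connected graph with no $K_{2,3}$ minor is outerplanar or isomorphic to $K_4$, and is therefore hamiltonian. In other words, $K_{2,3}$ is the only minor-minimal 2-connected non-hamiltonian graph; see~\cite{DM}. One may ask what remains of this fact when a larger complete bipartite graph is excluded.

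\begin{question}\label{que}
Let $G$ be a $2$-connected graph with no $K_{2,t}$ minor. How long a cycle must $G$ contain? How many cycles are needed to cover its vertices?
\end{question}

For $t=4$, the graphs in question were characterized by Ellingham, Marshall, Ozeki, and Tsuchiya~\cite{EMOT}. For general $t$, the first part of Question~\ref{que} was studied by Chen, Sheppardson, Yu, and Zang in their work on a conjecture of Seymour and Thomas.

\begin{theorem}[Chen, Sheppardson, Yu, and Zang~\cite{CSYZ}]\label{thm:CSYZ}
Every $2$-connected graph on $n$ vertices with no $K_{2,t}$ minor has a cycle of length at least $n/t^{t-1}$.
\end{theorem}

A bound of order $n/t^2$ has been attributed to Ding, although we know of no published proof. In the other direction, an evenly subdivided $K_{2,t-1}$ has no $K_{2,t}$ minor, and its cycles have length about $2n/(t-1)$.

We answer Question~\ref{que} by showing that this example is extremal for both parts. Our main result is the following.

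\begin{theorem}\label{thm:main}
Let $k\ge1$. Every $2$-connected graph whose vertices cannot be covered by $k$ cycles contains $K_{2,2k+1}$ as a minor.
\end{theorem}

A cycle of $K_{2,2k+1}$ contains only two vertices of the larger class. Hence $K_{2,2k+1}$ is, for every $k$, the only minor-minimal 2-connected graph whose vertices cannot be covered by $k$ cycles. For the length of a longest cycle, we obtain the optimal form of Theorem~\ref{thm:CSYZ}.

\begin{theorem}\label{thm:circ}
Let $t\ge3$. Every $2$-connected graph on $n$ vertices with no $K_{2,t}$ minor has a cycle of length at least
\[
\frac{2(n-2)}{t-1}+2 .
\]
This bound is attained whenever $n-2$ is a positive multiple of $t-1$.
\end{theorem}

We derive both theorems from results on bonds. A \emph{bond} of a connected graph $G$ is a minimal edge cut, and $c^*(G)$ denotes the largest size of a bond. A cycle \emph{meets} a bond if they share an edge. Wu~\cite{Wu} proved that every 2-connected graph $G$ has a cycle of length at least $2|E(G)|/c^*(G)$. Answering a question of Oxley, McGuinness strengthened this as follows.

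\begin{theorem}[McGuinness~\cite{McG}]\label{thm:McG}
Every $2$-connected graph $G$ has
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item a cycle that meets every bond of size $c^*(G)$, and
\item a collection of at most $c^*(G)$ cycles such that every edge lies on at least two of them.
\end{enumerate}
\end{theorem}

We improve both statements. When the edges carry weights, the weight of a set of edges is the sum of the weights of its elements.

\begin{theorem}\label{thm:bond}
Let $G$ be a $2$-connected graph with non-negative edge weights in which every bond has weight at most $\beta$. Then some cycle of $G$ meets every bond of weight greater than $2\beta/3$.
\end{theorem}

\begin{theorem}\label{thm:cover}
Let $k\ge1$, let $G$ be a $2$-connected graph, and let $\omega\colon E(G)\to\{0,1,\dots,k\}$ be a weighting in which every bond has weight at most $2k$. Then $G$ has a collection of $k$ cycles such that every edge $e$ lies on at least $\omega(e)$ of them.
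\end{theorem}

The constant $2/3$ in Theorem~\ref{thm:bond} cannot be lowered. Theorem~\ref{thm:cover} with $\omega\equiv2$ is Theorem~\ref{thm:McG}(ii). With $\omega\equiv1$ it gives the following bound, which is attained by $K_{2,t}$ for every $t\ge2$.

\begin{corollary}\label{cor:edge}
The edges of every $2$-connected graph $G$ can be covered by $\lceil c^*(G)/2\rceil$ cycles.
\end{corollary}

The proofs use only Menger's theorem and elementary facts about blocks. In Section~\ref{sec:bonds}, we prove Theorems~\ref{thm:bond} and~\ref{thm:cover}. In Section~\ref{sec:minors}, we pass from bonds to minors and deduce Theorems~\ref{thm:main} and~\ref{thm:circ}.

\section{Cycles through large bonds}\label{sec:bonds}

Section~\ref{sec:pre} fixes notation and provides two lemmas. Theorem~\ref{thm:bond} is proved in Section~\ref{sec:bond}, and is then used in Section~\ref{sec:cover} to prove Theorem~\ref{thm:cover}.

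\subsection{Preliminaries}\label{sec:pre}

For vertices $u,v$ of a path $P$, let $P[u,v]$ be the subpath between $u$ and $v$. A round bracket indicates that the corresponding end-vertex is omitted, and $P^\circ$ denotes the set of internal vertices of $P$. We identify paths and components with their vertex sets when convenient. A \emph{theta} is the union of three internally disjoint paths, called its \emph{branches}, with the same two end-vertices.

Let $G$ be a connected graph. A set $S\subseteq V(G)$ is \emph{connected} if it is non-empty and $G[S]$ is connected. We write $\delta(S)$ for the set of edges with exactly one end-vertex in $S$. The bonds of $G$ are the sets $\delta(S)$ for which both $S$ and $V(G)\setminus S$ are connected, and these two sets are the \emph{sides} of the bond. A cycle meets a bond if and only if it has a vertex in each side. In that case it contains at least two edges of the bond.

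Any two disjoint connected sets can be enlarged to the two sides of a bond, by repeatedly adding an unassigned vertex to a set that contains one of its neighbors. We note two consequences. First, every bond of a connected subgraph of $G$ is contained in a bond of $G$. Second, if $G$ is 2-connected, then any two edges lie in a common bond: take a cycle through both edges, delete them, and enlarge the two remaining paths.

Suppose that $G$ is 2-connected, and that $e=uv$ is an edge for which $G-e$ is not 2-connected. Then the blocks of $G-e$ form a chain $B_1,\dots,B_m$ with $m\ge2$. That is, there are distinct vertices $u=c_0,c_1,\dots,c_m=v$ such that $c_{i-1},c_i\in V(B_i)$ for every $i$, and $c_1,\dots,c_{m-1}$ are the cut-vertices of $G-e$. Each block is 2-connected or a single edge. A \emph{section} of $B_i$ is a bond of $B_i$ that has $c_{i-1}$ and $c_i$ in different sides. Every block has a section.

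\begin{lemma}\label{lem:chain}
In the situation just described, the following hold.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item If $D$ is a bond of $G$ containing $e$, then $D\setminus\{e\}$ is a section of some block.
\item The union of a section of $B_i$ and a section of $B_j$, where $i\ne j$, is a bond of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ and $W$ be the sides of $D$ containing $u$ and $v$, respectively. Choose $i$ with $c_{i-1}\in U$ and $c_i\in W$. Since $G[W]$ is a connected subgraph of $G-e-c_{i-1}$ containing $c_i$, all blocks before $B_i$ lie in $U$. Similarly, all blocks after $B_i$ lie in $W$. These two parts of the chain meet $B_i$ only in $c_{i-1}$ and $c_i$, so $U\cap V(B_i)$ and $W\cap V(B_i)$ are connected. This proves (i).

Deleting sections of two distinct blocks splits $G-e$ into three components, one containing $u$, one containing $v$, and one in the middle. Every deleted edge has exactly one end-vertex in the middle component, and $e$ joins the other two components. This proves (ii).
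\end{proof}

The next lemma is our main tool. It says that if no cycle meets all members of a family of connected sets, then three members are placed like the vertices of degree two in $K_{2,3}$. The proof combines the rerouting argument of Chv\'atal and Erd\H{o}s~\cite{CE} with the device of shortening a path until each end-vertex is its only vertex in some member. The latter is familiar from the study of cycles meeting a bramble; see Birmel\'e, Bondy, and Reed~\cite{BBR}.

\begin{lemma}\label{lem:three}
Let $\mathcal F$ be a family of connected sets in a $2$-connected graph $G$, and suppose that no cycle of $G$ meets every member of $\mathcal F$. Then there are disjoint connected sets $U,W$ and three distinct components $K_0,K_1,K_2$ of $G-(U\cup W)$ such that each $K_i$ contains a member of $\mathcal F$ and has neighbors in both $U$ and $W$.
\end{lemma}

\begin{proof}
We may assume that $\mathcal F$ is minimal under inclusion. Let $S\in\mathcal F$, and let $C$ be a cycle that meets all other members. Then $C$ avoids $S$. By Menger's theorem, there are two paths from a vertex of $S$ to $C$ that share only their first vertex. Adding them to $C$ gives a theta that meets every member of $\mathcal F$.

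Among all thetas that meet every member, choose $\Theta$ so that its shortest branch is as short as possible. Let $P_0,P_1,P_2$ be the branches of $\Theta$, with $P_0$ a shortest one, and let $a,b$ be their end-vertices. For each $i$, the cycle formed by the two branches other than $P_i$ avoids some member of $\mathcal F$. Hence
\begin{equation}\label{eq:private}
\text{for each $i\in\{0,1,2\}$, some member of $\mathcal F$ meets $\Theta$ only within $P_i^\circ$.}
\end{equation}
Let $S_0$ be such a member for $i=0$.

Let $u_1$ be the vertex of $P_1^\circ$ nearest to $a$ along $P_1$ for which some member $S_1$ meets $\Theta$ only within $P_1(a,u_1]$. It exists by~\eqref{eq:private}. By the choice of $u_1$, every member meets the set
\[
Y:=V(\Theta)\setminus P_1(a,u_1),
\]
and $S_1\cap Y=\{u_1\}$. Next, let $u_2$ be the vertex of $P_2^\circ$ nearest to $b$ along $P_2$ for which some member $S_2$ meets $Y$ only within $P_2(b,u_2]$. This vertex also exists by~\eqref{eq:private}. Then every member meets $Y\setminus P_2(b,u_2)$, which is the vertex set of the path
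\[
Q:=P_1[u_1,b]\cup P_0\cup P_2[a,u_2].
\]
Moreover, $S_1\cap V(Q)=\{u_1\}$ and $S_2\cap V(Q)=\{u_2\}$.

Set $U:=P_2(u_2,a]$ and $W:=P_1(u_1,b]$. Let $K_0$, $K_1$, and $K_2$ be the components of $G-(U\cup W)$ containing $P_0^\circ$, $P_1(a,u_1]$, and $P_2(b,u_2]$, respectively. Each of these three paths has neighbors in both $U$ and $W$. Also $S_i\subseteq K_i$ for each $i$, because $S_i$ is connected and avoids $U\cup W$. It remains to show that the three components are distinct.

Suppose not. Since $V(Q)\setminus(U\cup W)=\{u_1\}\cup\{u_2\}\cup P_0^\circ$, two of the sets $\{u_1\}$, $\{u_2\}$, and $P_0^\circ$ are joined by a path $R$ with no internal vertex on $Q$. No such path joins $u_1$ to $u_2$, for together with $Q$ it would form a cycle meeting every member of $\mathcal F$.

Suppose that $R$ joins $u_1$ to a vertex $z\in P_0^\circ$. Then $R$ avoids $P_2(b,u_2)$, as otherwise $R\cup P_2(b,u_2]$ would contain a path of the kind just excluded. Therefore
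\[
P_0[b,z],\qquad P_1[b,u_1]\cup R,\qquad P_2\cup P_0[a,z]
\]
are the branches of a theta. This theta contains $Q$, so it meets every member of $\mathcal F$. Its first branch is shorter than $P_0$, contrary to the choice of $\Theta$.

Finally, suppose that $R$ joins $u_2$ to a vertex $z\in P_0^\circ$. For the same reason as before, $R$ avoids $P_1(a,u_1)$. Now
\[
P_0[a,z],\qquad P_2[a,u_2]\cup R,\qquad P_1\cup P_0[b,z]
\]
are the branches of a theta containing $Q$, and we reach the same contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bond}}\label{sec:bond}

Denote the weighting by $\omega$. Let $\mathcal F$ consist of both sides of every bond of weight greater than $2\beta/3$. It suffices to find a cycle that meets every member of $\mathcal F$. Assuming that there is none, we shall construct a bond of weight greater than $\beta$.

Let $U,W,K_0,K_1,K_2$ be given by Lemma~\ref{lem:three}, and let $S_i$ be a member of $\mathcal F$ contained in $K_i$.

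\begin{claim}\label{cla:split}
For each $i\in\{0,1,2\}$, the set $K_i\setminus S_i$ can be partitioned into two possibly empty sets $U_i$ and $W_i$ such that each of $U\cup U_i$ and $W\cup W_i$ is connected and has a neighbor in $S_i$.
\end{claim}

\begin{proof}
In $G[K_i\cup U\cup W]$, contract $S_i$, $U$, and $W$ to vertices $s$, $u$, and $w$, respectively. Since $K_i$ is connected and has neighbors in both $U$ and $W$, there is a path from $s$ to $u$ avoiding $w$, and a path from $s$ to $w$ avoiding $u$. No vertex of $K_i\setminus S_i$ separates $s$ from $\{u,w\}$, because such a vertex would be a cut-vertex of $G$. By Menger's theorem, there are paths from $s$ to $u$ and from $s$ to $w$ that share only $s$. Put their internal vertices into $U_i$ and $W_i$, respectively.

The graph $G-S_i$ is connected, as $S_i$ is a side of a bond, and every edge leaving $K_i$ ends in $U\cup W$. Hence, as long as some vertex of $K_i\setminus S_i$ is unassigned, one such vertex has a neighbor in $U\cup U_i$ or in $W\cup W_i$. Add it to $U_i$ or $W_i$ accordingly, and repeat.
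\end{proof}

Every edge of $\delta(S_i)$ joins $S_i$ to $U\cup U_i$ or to $W\cup W_i$. Add $S_i$ to whichever of these two sets receives the smaller weight from it, breaking ties arbitrarily. Both sets remain connected, and the edges of $\delta(S_i)$ that now run between them have weight at least $\omega(\delta(S_i))/2$.

Doing this for $i=0,1,2$ and taking unions, we obtain disjoint connected sets containing $U$ and $W$. Enlarge them to the sides of a bond $D$. The sets $\delta(S_0),\delta(S_1),\delta(S_2)$ are pairwise disjoint, since the components $K_0,K_1,K_2$ are distinct. Consequently,
\[
\omega(D)\ \ge\ \frac12\sum_{i=0}^{2}\omega(\delta(S_i))\ >\ \frac12\cdot3\cdot\frac{2\beta}{3}\ =\ \beta,
\]
a contradiction. This proves Theorem~\ref{thm:bond}.

\medskip

To see that the theorem is sharp, replace every edge of $K_{2,3}$ by $m$ internally disjoint paths of length two, and give all edges weight one. A largest bond of the resulting graph has size $3m$. The edges at each of the three original vertices of degree two form a bond of size $2m$, and no cycle passes through all three of these vertices.

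\subsection{Proof of Theorem~\ref{thm:cover}}\label{sec:cover}

Suppose that the theorem fails. Choose a counterexample $(k,G,\omega)$ with $k$ minimum, subject to this with $|E(G)|$ minimum, and subject to both with $\omega(E(G))$ maximum.

Every bond of a 2-connected subgraph of $G$ is contained in a bond of $G$, so such a subgraph inherits the hypotheses of the theorem. It follows that no proper 2-connected subgraph of $G$ contains all edges of positive weight.

\begin{claim}\label{cla:positive}
Every edge of $G$ has positive weight.
\end{claim}

\begin{proof}
Suppose that $\omega(e)=0$. Then $G-e$ is not 2-connected. Let $B_1,\dots,B_m$ be its blocks. By the maximality of $\omega(E(G))$, raising the weight of $e$ to one violates the hypothesis on bonds. Thus $e$ lies in a bond $D$ with $\omega(D)=2k$. By Lemma~\ref{lem:chain}(i), $D\setminus\{e\}$ is a section of some block $B_i$. This section has weight $2k$, while each edge has weight at most $k$. Hence $B_i$ is not a single edge, and so it is 2-connected.

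Let $f$ be an edge of a block $B_j$ with $j\ne i$. Some bond of $G$ contains both $e$ and $f$, so $f$ lies in a section $D'$ of $B_j$ by Lemma~\ref{lem:chain}(i). By Lemma~\ref{lem:chain}(ii), $(D\setminus\{e\})\cup D'$ is a bond of $G$. Its weight is $2k+\omega(D')$, and therefore $\omega(f)=0$. Thus the proper 2-connected subgraph $B_i$ contains all edges of positive weight, a contradiction.
\end{proof}

We now distinguish two cases.

\medskip
\noindent\textbf{Case 1.} Suppose $k=1$.

As $G$ is 2-connected, the edges at any vertex form a bond. By Claim~\ref{cla:positive}, every vertex has degree at most two. Hence $G$ is a cycle, and this cycle is the required collection, a contradiction.

\medskip
\noindent\textbf{Case 2.} Suppose $k\ge2$.

Let $G'$ be obtained by subdividing every edge $e$ of $G$ once and giving both halves the weight $\omega(e)$. The bonds of $G'$ are of two kinds. Those of the first kind consist of the two halves of one edge. Those of the second kind are obtained from a bond of $G$ by choosing one half of each of its edges. Both kinds have weight at most $2k$.

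Since $k\ge2$, we have $2k-1>4k/3$. By Theorem~\ref{thm:bond} with $\beta=2k$, some cycle of $G'$ meets every bond of $G'$ of weight at least $2k-1$. Let $C$ be the corresponding cycle of $G$. Then $C$ contains every edge of weight $k$, and it contains at least two edges of every bond of $G$ of weight at least $2k-1$.

Let $\omega'$ be obtained from $\omega$ by subtracting one on each edge of $C$. By Claim~\ref{cla:positive} and the properties of $C$, the weighting $\omega'$ takes values in $\{0,\dots,k-1\}$ and gives every bond weight at most $2k-2$. By the minimality of $k$, there are $k-1$ cycles such that every edge $e$ lies on at least $\omega'(e)$ of them. Adding $C$ gives the required collection for $\omega$, a contradiction.

\medskip

This proves Theorem~\ref{thm:cover}, and with it Corollary~\ref{cor:edge}.

\section{2-connected graphs without $K_{2,t}$ minors}\label{sec:minors}

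A large bond does not by itself force a large $K_{2,t}$ minor. For example, a 2-connected outerplanar graph can have a vertex of arbitrarily large degree. In Section~\ref{sec:main}, we show that this difficulty disappears in a minimal 2-connected subgraph, and deduce Theorem~\ref{thm:main}. Theorem~\ref{thm:circ} follows in Section~\ref{sec:circ}.

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:main}

It costs nothing extra to cover a prescribed set $X$ of vertices. We say that a graph has an \emph{$X$-rooted $K_{2,t}$ minor} if there are disjoint connected sets $U,W$ and $t$ vertices of $X\setminus(U\cup W)$, each with a neighbor in $U$ and a neighbor in $W$. Contracting $U$ and $W$ then yields a graph containing $K_{2,t}$.

\begin{lemma}\label{lem:minimal}
Let $H$ be a $2$-connected graph, and let $X\subseteq V(H)$ be contained in no proper $2$-connected subgraph of $H$. If $s:=c^*(H)\ge3$, then $H$ has an $X$-rooted $K_{2,s}$ minor.
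\end{lemma}

\begin{proof}
Let $D$ be a bond of size $s$ with sides $U$ and $W$, and let $e\in D$. By assumption, $H-e$ is not 2-connected. By Lemma~\ref{lem:chain}(i), $D\setminus\{e\}$ is a section of a block $B$ of $H-e$. This section has at least two edges, so $B$ is 2-connected.

Suppose that another block of $H-e$ is 2-connected. Then any section of it has at least two edges. By Lemma~\ref{lem:chain}(ii), its union with $D\setminus\{e\}$ is a bond larger than $D$, which is impossible. Hence all other blocks are single edges.

Together with $e$, these edges form a path $P_e$. Its internal vertices have degree two in $H$, and its end-vertices lie in $B$ and have degree at least three in $H$. The only edge of $D$ on $P_e$ is $e$, so one end-vertex of $P_e$ lies in $U$ and the other in $W$. Since $B$ is a proper 2-connected subgraph of $H$, it does not contain $X$. We may therefore choose a vertex $x_e\in X\cap P_e^\circ$.

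By the degree conditions, $P_e$ is the unique maximal path through $e$ whose internal vertices all have degree two. The paths $P_e$ with $e\in D$ are distinct, so no internal vertex of one lies on another. Removing their internal vertices from $U$ and $W$ only removes pendant paths from $H[U]$ and $H[W]$. Thus it leaves two connected sets $U'$ and $W'$, which are joined by each of the $s$ paths $P_e$.

For each $e\in D$, add the two components of $P_e-x_e$ to $U'$ and $W'$, each to the set that it meets. The resulting sets are disjoint and connected, and each of the $s$ vertices $x_e$ has a neighbor in both.
\end{proof}

Theorem~\ref{thm:main} is the case $X=V(G)$ of the following statement.

\begin{theorem}\label{thm:rooted}
Let $k\ge1$, let $G$ be a $2$-connected graph, and let $X\subseteq V(G)$. If $X$ cannot be covered by $k$ cycles, then $G$ has an $X$-rooted $K_{2,2k+1}$ minor.
\end{theorem}

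\begin{proof}
Let $H$ be a minimal 2-connected subgraph of $G$ containing $X$. If $c^*(H)\le2k$, then by Corollary~\ref{cor:edge} there are $k$ cycles covering the edges of $H$, and these cover $X$. Hence $c^*(H)\ge2k+1\ge3$, and Lemma~\ref{lem:minimal} gives the required minor.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:circ}}\label{sec:circ}

Let $G$ be a 2-connected graph on $n$ vertices with no $K_{2,t}$ minor, where $t\ge3$. Let $H$ be a minimal 2-connected spanning subgraph of $G$, and set $s:=c^*(H)\ge2$. Then $s\le t-1$. This is clear if $s=2$, and otherwise it follows from Lemma~\ref{lem:minimal} with $X=V(H)$.

Both sides of a largest bond of $H$ are connected, so they span at least $n-2$ edges in total. Hence $|E(H)|\ge n-2+s$. By Theorem~\ref{thm:cover} with $k=s$ and $\omega\equiv2$, there are $s$ cycles such that every edge of $H$ lies on at least two of them. The longest of these cycles has length at least
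\[
\frac{2|E(H)|}{s}\ \ge\ \frac{2(n-2)}{s}+2\ \ge\ \frac{2(n-2)}{t-1}+2 .
\]
(The existence of a cycle of length at least $2|E(H)|/s$ is Wu's theorem~\cite{Wu}, which could be quoted at this point instead.)

For sharpness, let $n=q(t-1)+2$ with $q\ge1$. Join two vertices by $t-1$ internally disjoint paths, each with $q$ internal vertices. The resulting graph is 2-connected, and all its cycles have length $2q+2$. Its cycle space has dimension $t-2$, whereas that of $K_{2,t}$ has dimension $t-1$. Taking minors cannot increase this dimension, so the graph has no $K_{2,t}$ minor.

\medskip

This proves Theorem~\ref{thm:circ}.

\medskip

We remark that for any $n\ge t+1$, distributing the internal vertices as evenly as possible gives a graph whose longest cycle exceeds the bound of Theorem~\ref{thm:circ}, rounded up, by at most one. The vertices of this graph cannot be covered by fewer than $\lceil(t-1)/2\rceil$ cycles. By Theorem~\ref{thm:main}, that many cycles suffice for every 2-connected graph with no $K_{2,t}$ minor. Thus the answer to the second part of Question~\ref{que} is exactly $\lceil(t-1)/2\rceil$ for every order $n\ge t+1$.

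\end{document}
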